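\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tf}{\tilde f}
\newcommand{\sF}{\mathsf F}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\supp}{supp}

\title[Unstable entropy without domination]{Unstable entropy formula for $C^1$ diffeomorphisms without dominated splitting: a sharp nonuniform condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

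\begin{document}

\begin{abstract}
We prove that the unstable entropy of an ergodic measure of a $C^1$ diffeomorphism equals its metric entropy under a nonuniform condition. The condition compares the modulus of continuity of the derivative with the time that the unstable Oseledets bundle needs to dominate its complement. No dominated splitting is assumed, and the center may have any dimension. The theorem contains the results of Gan--Tong--Yang and of Tong for dominated splittings, and those of Ledrappier--Young and of Brown for H\"older derivatives.

The condition is sharp. For every non-H\"older modulus we construct a surface diffeomorphism with a hyperbolic measure of positive entropy and zero unstable entropy, which misses the condition by an arbitrarily slowly growing factor. This measure is not exact dimensional. As an application of the method, the formula is obtained for all $C^1$ extensions of Anosov diffeomorphisms with nonpositive fiber exponents.
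\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Entropy measures the rate at which a system produces information, and Lyapunov exponents measure the rate at which it separates infinitesimally close orbits. Ruelle's inequality \cite{Ru} bounds the first by the sum of the positive exponents, and Pesin's formula \cite{Pe} gives equality for smooth invariant volumes. Ledrappier and Young \cite{LY} explained this relation by showing that, for a $C^2$ diffeomorphism, all the entropy of an invariant measure $m$ is produced along unstable manifolds:
\begin{equation}\label{e.formula}
h^u_m(f)=h_m(f).
\end{equation}
Brown \cite{Br} extended their work to diffeomorphisms with H\"older derivative.

In class $C^1$ the invariant manifolds of Pesin theory can disappear \cite{Pu,BCS}, but a dominated splitting restores them \cite{ABC}. Write $E^u,E^c,E^s$ for the Oseledets bundles of positive, zero and negative exponents, and put $E^{cs}=E^c\oplus E^s$. Gan, Tong and Yang \cite{GTY} proved \eqref{e.formula} when $E^u\oplus E^c\oplus E^s$ is dominated on $\supp m$ and $\dim E^c\le1$. Tong continued this program in \cite{T2,T3}. His result \cite[Theorem 1.2]{T3}, the strongest $C^1$ statement known to us, gives \eqref{e.formula} whenever $E^u\oplus E^{cs}$ is dominated on $\supp m$.

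The formula is thus known under two uniform hypotheses, one on the derivative and one on the splitting. We show that they are the extreme cases of a single nonuniform condition, and that this condition is optimal. Every $C^1$ diffeomorphism of a closed manifold has a modulus of continuity $\omega$ for its derivative. Define
\begin{align*}
\phi(s)&=-\log\omega(e^{-s}),\\
T(x)&=\min\Bigl\{n\ge1:\ \|Df^n|_{E^{cs}(x)}\|\,\|Df^{-n}|_{E^u(f^nx)}\|\le\tfrac12\Bigr\}.
\end{align*}
We call $T$ the \emph{domination time}. It is always finite almost everywhere, and domination means that it is bounded.

\begin{maintheorem}[Theorem \ref{t.main}]
Let $f$ be a $C^1$ diffeomorphism whose derivative has modulus of continuity $\omega$, and let $m$ be an ergodic measure. If $T(f^nx)=o(\phi(n))$ for $m$-a.e.\ $x$, then $h^u_m(f)=h_m(f)$.
\end{maintheorem}

A bounded $T$ satisfies the hypothesis because $\phi(n)\to\infty$. A H\"older $\omega$ satisfies it because $T(f^nx)=o(n)$ for every ergodic measure. The theorem also covers the range in between, where $T$ is unbounded and $Df$ is not H\"older.

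Theorem \ref{t.sharp} shows that for each non-H\"older $\omega$ the theorem becomes false, already on surfaces, if $\phi$ is multiplied by any increasing unbounded function. In the example, entropy is positive and the unstable sets are trivial on a set of full measure. We know of no earlier $C^1$ example where \eqref{e.formula} fails: Pugh's example \cite{Pu} concerns a single orbit, and the measures of Bonatti, Crovisier and Shinohara \cite{BCS} live on odometers and have zero entropy. The exponential rate in the definition of unstable sets matters here, since positive entropy always produces asymptotic pairs \cite{BHR,FGHL}.

Trading regularity against domination is not a new idea. It appears in the Hadamard--Perron theorems of Climenhaga and Pesin \cite{CP}, and Tian \cite{Ti} studied Pesin's formula between $C^1$ and $C^{1+\alpha}$. Ding, Gan and Tong \cite{DGT} treat SRB measures under domination when the modulus is Dini.

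\smallskip
\textbf{Strategy of proof:}
Without domination there are no fake foliations, and without H\"older regularity there are no Pesin charts. We work only with the displacement between two orbits. The hypothesis gives a tube around a typical orbit, whose radius decays at most exponentially, inside which a displacement that has aligned with $E^u$ cannot fold back onto $E^{cs}$. The distance between the orbits therefore grows first subexponentially and then exponentially. We call this the \emph{two-rate property}. Its proof uses estimates over long blocks, in the spirit of \cite[Section 8]{ABC} and the local argument of \cite{GTY}.

We then show that the two-rate property alone implies \eqref{e.formula}. As in \cite{LY}, we intersect the past of a Ma\~n\'e partition with unstable sets and bound the loss of entropy by a multiple of $\epsilon\dim M$. The idea of conditioning on one exponentially small cell and comparing information along the orbit, with no maximal function, is due to Tong \cite{T3}. His cells are transverse cells defined by holonomy. Ours are cells of $M$, and a compactness argument replaces the transverse geometry.

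The example represents a tape machine as a planar diffeomorphism, following Moore \cite{Mo}, and moves data by copying and erasing, as in Bennett's reversible computation \cite{Be}. Rare backward excursions of the head create folds at small scales. These folds delay every bit of information so much that it is visible, at subexponential scales, in the remote past.

\smallskip
\textbf{Organization:}
Section \ref{s.geom} establishes the two-rate property. Section \ref{s.part} compares our definition of unstable entropy with the classical one and constructs the special partitions. The Main Theorem is proved in Section \ref{s.proof}, and its sharpness in Section \ref{s.sharp}. Section \ref{s.app} contains applications.

\subsection{Main results}
Let $M$ be a closed Riemannian manifold, $f$ a $C^1$ diffeomorphism of $M$, and $m$ an ergodic $f$-invariant Borel probability. The unstable set of $x$ is
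\[
W^u(x)=\Bigl\{y\in M:\ \limsup_{n\to+\infty}\tfrac1n\log d(f^{-n}x,f^{-n}y)<0\Bigr\}.
\]
We use the theory of measurable partitions \cite{Ro}. A partition $\xi$ is \emph{increasing} if $f\xi\prec\xi$, and an increasing $\xi$ is \emph{generating} if $\bigvee_{n\ge0}f^{-n}\xi$ is the partition into points mod $0$.

\begin{definition}[Unstable entropy]\label{d.hu}
The number $h^u_m(f)$ is the supremum of $H(\xi|f\xi)$ over all increasing measurable partitions $\xi$ such that $\xi(x)\subset W^u(x)$ for a.e.\ $x$.
\end{definition}

This definition does not require the unstable sets to be manifolds, and we make no claim that they are. In the settings of \cite{LY,Br,GTY,T3} it agrees with the usual definition; see Corollary \ref{c.classical}.

A \emph{modulus} is a continuous, concave, strictly increasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We say that $f$ is $C^{1,\omega}$ if $\|Df(x)-Df(y)\|\le C\omega(|x-y|)$ in the charts of a finite atlas. The function $\phi$ is increasing and unbounded, and concavity gives $\phi(s)\le s+\phi(0)$ for $s\ge0$. The modulus is \emph{H\"older} if $\omega(r)=O(r^\alpha)$ as $r\to0$ for some $\alpha>0$, or equivalently if $\liminf_{s\to\infty}\phi(s)/s>0$. If $E^u$ or $E^{cs}$ is zero, we put $T\equiv1$.

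\begin{theorem}[Main Theorem]\label{t.main}
Suppose that $f$ is $C^{1,\omega}$ and that
\begin{equation}\label{e.hyp}
\lim_{n\to+\infty}\frac{T(f^nx)}{\phi(n)}=0\qquad\text{for $m$-a.e.\ }x.
\end{equation}
Then $h^u_m(f)=h_m(f)$, and the supremum in Definition \ref{d.hu} is attained by a generating partition.
\end{theorem}

\begin{theorem}[Sharpness]\label{t.sharp}
Let $\omega$ be a modulus that is not H\"older, and let $\beta:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. Every closed surface carries a Riemannian metric, a $C^{1,\omega}$ diffeomorphism $f$ and an ergodic measure $m$ with the following properties.
\begin{enumerate}
\item[a)] The measure $m$ is hyperbolic, $h_m(f)>0$, and the Oseledets splitting extends continuously to $\supp m$.
\item[b)] Some invariant set of full measure meets each unstable set in at most one point. Hence $h^u_m(f)=0$.
\item[c)] $T(f^nx)=o(\beta(n)\phi(n))$ for $m$-a.e.\ $x$.
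\item[d)] Let $\lambda^u>0>\lambda^s$ be the exponents and $\Delta=h_m(f)(1/\lambda^u+1/|\lambda^s|)$. Almost everywhere, the lower pointwise dimension of $m$ is at most $\Delta$ and the upper pointwise dimension is at least $2\Delta$.
\end{enumerate}
\end{theorem}

By a), continuity of the splitting cannot replace domination. By d), Young's dimension formula \cite{Yo} and the exact dimensionality of hyperbolic measures \cite{BPS} fail for every non-H\"older modulus. In particular, the domination hypothesis in Tong's $C^1$ exact dimensionality theorem \cite{T3} cannot be dropped.

\subsection{Between domination and H\"older regularity}
\begin{corollary}\label{c.cases}
The formula $h^u_m(f)=h_m(f)$ holds in each of the following cases.
\begin{enumerate}
\item[a)] $f$ is $C^1$ and $E^u\oplus E^{cs}$ is dominated on $\supp m$.
\item[b)] $Df$ is H\"older continuous.
\item[c)] For some $p>1$, $Df$ has modulus $\exp(-|\log r|^{1/p})$ near $r=0$, and $T\in L^p(m)$.
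\item[d)] For some $a>0$, $Df$ has modulus $|\log r|^{-a}$ near $r=0$, and $e^{T}\in L^q(m)$ for all $q<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case a), $T$ is bounded. In cases c) and d), the Borel--Cantelli lemma gives $T(f^nx)=o(n^{1/p})$ and $T(f^nx)=o(\log n)$ respectively.

For b), we may assume that both bundles are nonzero. Let $\lambda$ be the smallest positive exponent and $0<\delta<\lambda/2$. By Lyapunov regularity \cite{BP}, for a.e.\ $x$ there is $C$ such that, for all $n,k\ge0$,
\[
\|Df^k|_{E^{cs}(f^nx)}\|\,\|Df^{-k}|_{E^u(f^{n+k}x)}\|\le Ce^{2\delta(n+k)-\lambda k}.
\]
So $T(f^nx)\le 2\delta n/(\lambda-2\delta)+O(1)$. As $\delta$ is arbitrary, $T(f^nx)=o(n)$.
\end{proof}

Cases a) and b) are the results of \cite{T3} and \cite{LY,Br}. Combining b) with Theorem \ref{t.sharp} locates the exact regularity threshold.

\begin{corollary}
The formula \eqref{e.formula} holds for all ergodic measures of all $C^{1,\omega}$ diffeomorphisms of closed manifolds if and only if $\omega$ is H\"older.
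\end{corollary}

\subsection{The non-ergodic case}
For a general invariant measure, define $h^u_m(f)$ by integrating over the ergodic components, as in \cite{GTY}. Condition \eqref{e.hyp} is pointwise, so it passes to almost every component. Hence it implies $h^u_m(f)=h_m(f)$ for non-ergodic measures as well.

\section{The geometric structure}\label{s.geom}
This section turns \eqref{e.hyp} into an estimate on distances between orbits. Fix $L\ge2$ bounding $\|Df^{\pm1}\|$. For $v\in T_xM$ write $v=v^u+v^{cs}$, let $\Theta(x)$ be the larger of the norms of the two projections, and put
\[
\cC(x)=\{v\in T_xM:\ |v^{cs}|\le|v^u|\}.
\]

Let $\tf^s_x=\exp_{f^sx}^{-1}\circ f^s\circ\exp_x$. There are $r_0\in(0,1]$ and $C_0$ such that $|\tf_xv-Df_xv|\le C_0\omega(|v|)|v|$ for $|v|\le r_0$. We also have $|\tf_xv|\le L|v|$, and $\omega(L^ir)\le L^i\omega(r)$ by concavity. Summing the errors of $s$ steps, and using $s\le L^s$, gives
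\begin{equation}\label{e.lin}
|\tf^s_xv-Df^s_xv|\le C_0L^{3s}\omega(|v|)|v|\qquad\text{if }L^s|v|\le r_0 .
\end{equation}

\subsection{Absence of folds}
\begin{definition}[Admissible radius]
A measurable function $\rho:M\to(0,1]$ is an \emph{admissible radius} if $\liminf_{n\to+\infty}\frac1n\log\rho(f^nx)>-\infty$ for a.e.\ $x$.
\end{definition}
The minimum of two admissible radii is admissible.

\begin{lemma}\label{l.fold}
Assume \eqref{e.hyp}. There are an admissible radius $r\le r_0$ and a measurable function $\kappa:M\to[1,\infty)$ with the following property for a.e.\ $x$. Let $v\in\cC(x)$ and $n\ge0$, and suppose that $v_i=\tf^i_xv$ satisfies $|v_i|\le r(f^ix)$ for $0\le i\le n$. Then
\[
|v_n|\le\kappa(f^nx)\,|v_n^u|.
\]
\end{lemma}
\begin{proof}
If one of the bundles is zero, take $r=r_0$ and $\kappa=1$. Otherwise let $r(x)$ be the largest number such that
\[
L^{T(x)}r(x)\le r_0\qquad\text{and}\qquad 32C_0L^{8T(x)}\omega(r(x))\le1 .
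\]
By \eqref{e.hyp} and $\phi(n)\le n+\phi(0)$, we have $r(f^nx)\ge e^{-n}$ for all large $n$. So $r$ is admissible.

Write $T=T(x)$. For unit vectors $a\in E^u(x)$ and $b\in E^{cs}(x)$,
\[
L^T|a-b|\ge|Df^Ta|-|Df^Tb|\ge\tfrac12|Df^Ta|\ge\tfrac12L^{-T}.
\]
Nonzero vectors satisfy $\bigl|a/|a|-b/|b|\bigr|\le2|a-b|/\max(|a|,|b|)$. Hence $\Theta(x)\le4L^{2T}$. Conjugating the projections by $Df^s$ gives $\Theta(f^sx)\le4L^{4T}$ for $0\le s\le T$.

Let $v\in\cC(x)$ with $|v|\le r(x)$, let $0\le s\le T$, and put $w=\tf^s_xv$. By \eqref{e.lin}, both components of $w-Df^sv$ have norm at most
\[
4C_0L^{7T}\omega(|v|)|v|\le\tfrac18L^{-T}|v|\le\tfrac14|Df^sv^u|,
\]
where we used $|v|\le2|v^u|$. Therefore $|w^u|\ge\frac34|Df^sv^u|\ge\frac38L^{-T}|v|$, and so
\begin{equation}\label{e.wide}
|w|\le3L^{2T(x)}|w^u|.
\end{equation}
For $s=T$ we also have $|Df^Tv^{cs}|\le\frac12|Df^Tv^u|$. Thus $|w^{cs}|\le\frac34|Df^Tv^u|\le|w^u|$, that is, $w\in\cC(f^Tx)$.

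By the Oseledets theorem, for a.e.\ $y$ the product $\|Df^s|_{E^{cs}(f^{-s}y)}\|\,\|Df^{-s}|_{E^u(y)}\|$ tends to $0$. So $T(f^{-s}y)\le s$ for all large $s$, and
\[
\widehat T(y)=\max\{T(f^{-s}y):\ s\ge0,\ T(f^{-s}y)>s\}
\]
is finite. Put $\kappa=3L^{2\widehat T}$.

Finally let $t_0=0$ and $t_{k+1}=t_k+T(f^{t_k}x)$, and choose $k$ with $t_k\le n<t_{k+1}$. By induction $v_{t_k}\in\cC(f^{t_k}x)$. Since $T(f^{t_k}x)\le\widehat T(f^nx)$, the lemma follows from \eqref{e.wide} applied at $f^{t_k}x$.
\end{proof}

\subsection{The two-rate property}
For $x,y\in M$ write $d_j=d_j(x,y)=d(f^{-j}x,f^{-j}y)$.

\begin{definition}[Two-rate property]\label{d.two}
The pair $(f,m)$ has the \emph{two-rate property} with exponent $\chi>0$ if, for every $\epsilon>0$, there are an admissible radius $\rho_\epsilon$ and a measurable function $C_\epsilon:M\to[1,\infty)$ as follows. For a.e.\ $x$, every $y\in M$ and every $n\ge0$, if $d_j\le\rho_\epsilon(f^{-j}x)$ for all $0\le j\le n$, then
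\begin{equation}\label{e.two}
d_j\le C_\epsilon(x)\bigl(e^{-\chi j}+e^{\epsilon n}d_n\bigr)\qquad\text{for all }0\le j\le n.
\end{equation}
\end{definition}

We will cut backward orbits into blocks. Let $N\ge1$, and let $\cG$ be a set with $m(\cG)>1-\delta$. Given $x$, put $j_0=0$. If $f^{-j_k-N}x\in\cG$, put $j_{k+1}=j_k+N$ and call $[j_k,j_{k+1}]$ a \emph{good block}. Otherwise put $j_{k+1}=j_k+1$ and call it a \emph{bad block}. By Birkhoff's theorem there is an a.e.\ finite measurable function $b\ge0$ such that
\begin{equation}\label{e.bad}
\#\{\text{bad blocks contained in }[0,j]\}\le\delta j+b(x)\qquad\text{for all }j\ge0.
\end{equation}

\begin{proposition}\label{p.two}
Condition \eqref{e.hyp} implies the two-rate property.
\end{proposition}
\begin{proof}
Let $\lambda$ be the smallest positive exponent, or $\lambda=1$ if $E^u=0$. Put $\chi=\lambda/2$. Given $\epsilon$, choose $0<\delta<\lambda/2$ with
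\[
(\lambda-2\delta)(1-\delta)-\delta\log L\ge\chi,\qquad\delta(2+\log L)\le\epsilon .
\]
Let $\cG$ be the set of points $x$ such that $\kappa(x),\Theta(x),\Theta(f^Nx)\le\kappa_0$ and
\[
\|Df^N|_{E^{cs}(x)}\|\le e^{\delta N},\qquad\|Df^{-N}|_{E^u(f^Nx)}\|\le e^{-(\lambda-\delta)N}.
\]
For a large constant $\kappa_0$ and all large $N$, we have $m(\cG)>1-\delta$. Fix $N$ so large that, in addition,
\[
4\kappa_0\le e^{\delta N},\qquad\kappa_0^{-2}e^{(\lambda-\delta)N}-1\ge e^{(\lambda-2\delta)N}.
\]
By \eqref{e.lin} there is $r_N>0$ such that $|\tf^N_xv-Df^N_xv|\le|v|$ whenever $|v|\le r_N$. For $x\in\cG$, $|v|\le r_N$ and $w=\tf^N_xv$, we obtain two estimates.
\begin{enumerate}
\item[(i)] If $|v|\le\kappa(x)|v^u|$, then $|w|\ge\kappa_0^{-1}|Df^Nv^u|-|v|\ge e^{(\lambda-2\delta)N}|v|$.
\item[(ii)] If $w\notin\cC(f^Nx)$, then $|w|\le2|w^{cs}|\le2\kappa_0(e^{\delta N}+1)|v|\le e^{2\delta N}|v|$.
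\end{enumerate}

Put $\rho_\epsilon=\min(r,r_N)$. Let $x,y,n$ be as in Definition \ref{d.two}, and let $v_i=\exp^{-1}_{f^{-i}x}f^{-i}y$, so that $|v_i|=d_i$. Fix $0\le j\le n$. On bad blocks and on incomplete blocks we use only that each step changes distances by a factor at most $L$.

Suppose first that $v_s\in\cC(f^{-s}x)$ for some $s\in[j,n]$. By Lemma \ref{l.fold}, $|v_i|\le\kappa(f^{-i}x)|v_i^u|$ for all $0\le i\le s$. So (i) applies to every good block in $[0,j]$. By \eqref{e.bad} these blocks have total length at least $(1-\delta)j-N-b(x)$. Since $d_0\le1$,
\[
d_j\le L^{N+\delta j+b(x)}e^{-(\lambda-2\delta)((1-\delta)j-N-b(x))}\le(Le^\lambda)^{N+b(x)}e^{-\chi j}.
\]

Otherwise (ii) applies to every good block in $[j,n]$, and
\[
d_j\le L^{2N+\delta n+b(x)}e^{2\delta n}d_n\le L^{2N+b(x)}e^{\epsilon n}d_n .
\]
In both cases \eqref{e.two} holds with $C_\epsilon=(Le^\lambda)^{2N+b}$.
\end{proof}

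\subsection{Adapted partitions}
For a countable partition $\cP$ put $\cP^+=\bigvee_{n\ge0}f^n\cP$. We call $\cP$ \emph{adapted} to $\rho$ if, for a.e.\ $x$, every $y\in\cP^+(x)$ satisfies $d(x,y)\le\rho(x)$. Since $f^{-j}(\cP^+(x))\subset\cP^+(f^{-j}x)$, it follows that $d_j(x,y)\le\rho(f^{-j}x)$ for all $j\ge0$. A refinement of an adapted partition is adapted. The next lemma is Ma\~n\'e's construction \cite{Ma}, in the form used in \cite[Section 2.4]{LY}.

\begin{lemma}\label{l.mane}
Every admissible radius has an adapted partition of finite entropy.
\end{lemma}
\begin{proof}
Choose $a>0$ such that $\Lambda=\{x:\rho(f^nx)\ge e^{-a(n+1)}\text{ for all }n\ge0\}$ has positive measure. Let $\Lambda_k\subset\Lambda$ be the set of points with first return time $k$. Cut $\Lambda_k$ into at most $C(Le^a)^{k\dim M}$ pieces of diameter at most $(Le^a)^{-k}$. Let $\cP$ consist of these pieces and the complement of their union. Kac's formula $\sum_k k\,m(\Lambda_k)=1$ gives $H(\cP)<\infty$.

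For a.e.\ $x$ there is a least $s\ge0$ with $f^{-s}x\in\Lambda$, and then $f^{-s}x\in\Lambda_k$ for some $k>s$. If $y\in\cP^+(x)$, then
\[
d(x,y)\le L^s(Le^a)^{-k}\le e^{-a(s+1)}\le\rho(x).\qedhere
\]
\end{proof}

\section{Special partitions and unstable entropy}\label{s.part}

\subsection{The unstable entropy}
If $\xi$ is increasing, then $H(\xi|f\xi)$ is the supremum of $H(f^{-1}\cQ|\xi)$ over the finite partitions $\cQ\prec\xi$. For such $\cQ$ we have $\cQ^+\prec\xi$, so $H(f^{-1}\cQ|\xi)\le h_m(f,\cQ)$. Consequently
\begin{equation}\label{e.easy}
h^u_m(f)\le h_m(f)<\infty,
\end{equation}
the finiteness being a consequence of Ruelle's inequality. The following lemma is a variant of the comparison arguments in \cite[Section 3]{LY}.

\begin{lemma}\label{l.comp}
Let $\xi$ and $\zeta$ be increasing measurable partitions, with $\zeta$ generating. Suppose that, after removing a null set, each atom of $\xi$ meets at most countably many atoms of $\zeta$. Then $H(\xi|f\xi)\le H(\zeta|f\zeta)$.
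\end{lemma}
\begin{proof}
Let $\cQ\prec\xi$ be finite, and put $\cQ^n=\bigvee_{i=1}^nf^{-i}\cQ$. Since $\xi\vee\cQ^{i-1}\prec f^{-(i-1)}\xi$, the chain rule gives $H(\cQ^n|\xi)\ge nH(f^{-1}\cQ|\xi)$.

The conditional measure on almost every atom of $\xi$ is carried by countably many atoms of $\xi\vee\zeta$. Numbering these measurably by decreasing mass, we get a countable partition $\mathcal R=\{R_1,R_2,\dots\}$ with $\xi\vee\mathcal R=\xi\vee\zeta$ mod $0$. Merge the sets $R_i$ with $i>k$ into one set, and let $\delta_k$ be its measure. Conditioning on the resulting partition into $k+1$ sets gives
\[
H(\cQ^n|\xi)\le\log(k+1)+H(\cQ^n|\zeta)+n\delta_k\log\#\cQ .
\]
For every $l\ge0$,
\begin{align*}
H(\cQ^n|\zeta)&\le H(f^{-n-l}\zeta|\zeta)+\sum_{i=1}^nH(f^{-i}\cQ|f^{-i-l}\zeta)\\
&=(n+l)H(\zeta|f\zeta)+nH(\cQ|f^{-l}\zeta).
\end{align*}
Divide by $n$ and let $n\to\infty$, then let $k,l\to\infty$. As $\zeta$ is generating, we obtain $H(f^{-1}\cQ|\xi)\le H(\zeta|f\zeta)$.
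\end{proof}

\begin{corollary}\label{c.classical}
Suppose that almost every $W^u(x)$ is an immersed manifold. Let $\zeta$ be an increasing generating measurable partition such that $\zeta(x)$ is a neighborhood of $x$ in $W^u(x)$ for a.e.\ $x$. Then $h^u_m(f)=H(\zeta|f\zeta)$.
\end{corollary}
\begin{proof}
A manifold contains at most countably many disjoint nonempty open sets. So Lemma \ref{l.comp} applies to every partition $\xi$ in Definition \ref{d.hu}.
\end{proof}

\subsection{Special partitions}\label{s.special}
Assume the two-rate property with exponent $\chi$. Fix $0<\epsilon<\chi$ and a finite entropy partition $\cP$ adapted to $\rho_\epsilon$. Write $x\sim y$ if
\[
y\in\cP^+(x)\qquad\text{and}\qquad\limsup_{n\to\infty}\tfrac1n\log d_n(x,y)\le-\chi .
\]
This is an equivalence relation. Let $\xi_\cP$ be the partition into its classes. By definition,
\begin{equation}\label{e.xi}
\xi_\cP(x)\subset W^u(x),\qquad f^{-1}\xi_\cP=\xi_\cP\vee f^{-1}\cP .
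\end{equation}

Let $\Gamma$ be an invariant Borel set of full measure on which \eqref{e.two} and the inequality defining adaptedness hold. If $x\in\Gamma$ and $x\sim y$, then $e^{\epsilon n}d_n\to0$. Letting $n\to\infty$ in \eqref{e.two} gives
\begin{equation}\label{e.unif}
d_j(x,y)\le C_\epsilon(x)e^{-\chi j}\qquad\text{for all }j\ge0 .
\end{equation}
By Lusin's theorem there are compact sets $K_1\subset K_2\subset\cdots\subset\Gamma$, with $m(K_l)\to1$, such that on each $K_l$ the function $C_\epsilon$ is bounded and every partition $f^j\cP$, $j\ge0$, is locally constant. Put $K_\infty=\bigcup_lK_l$.

\begin{lemma}\label{l.meas}
There are countably many Borel subsets of $K_\infty$ that are unions of classes of $\sim$ in $K_\infty$ and separate these classes. In particular, $\xi_\cP$ is an increasing measurable partition, and $H(\xi_\cP|f\xi_\cP)=H(f^{-1}\cP|\xi_\cP)$.
\end{lemma}
\begin{proof}
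By \eqref{e.unif} and the choice of $K_l$, the relation $\sim$ is closed in $K_l\times K_l$. Let $U$ range over a countable family of closed balls whose interiors form a basis of $M$. Put
\[
S_{l,U}=\{x\in K_\infty:\ x\sim y\text{ for some }y\in K_l\cap U\}.
\]
This is a union of classes. Its intersection with $K_{l'}$, $l'\ge l$, is the projection of a compact set, so it is Borel.

Suppose that $x,y\in K_l$ are not equivalent. The class of $y$ in $K_l$ is compact, so some $U$ containing $x$ is disjoint from it. Then $x\in S_{l,U}$ and $y\notin S_{l,U}$. The last assertions follow from \eqref{e.xi}.
\end{proof}

\section{Proof of Main Theorem}\label{s.proof}

\subsection{The entropy estimate}
\begin{proposition}\label{p.ent}
In the setting of Section \ref{s.special},
\[
h_m(f,\cP)\le H(\xi_\cP|f\xi_\cP)+2\epsilon\dim M .
\]
\end{proposition}
\begin{proof}
Let $\cQ_n$ be a finite partition of $M$ into sets of diameter at most $e^{-2\epsilon n}$, with $H(\cQ_n)\le2\epsilon n\dim M+O(1)$. By the chain rule and invariance,
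\begin{equation}\label{e.chain}
n\,h_m(f,\cP)=H(f^{-n}\cP^+|\cP^+)\le H(\cQ_n)+\sum_{i=0}^{n-1}H(f^{-1}\cP\,|\,\cP^+\vee f^i\cQ_n).
\end{equation}

Fix $\gamma>0$. By Lemma \ref{l.meas} and martingale convergence, finitely many of the sets $S_{l,U}$ generate a partition $\tau$ of $K_\infty$ with
\[
H(f^{-1}\cP|\tau)\le H(\xi_\cP|f\xi_\cP)+\gamma .
\]
Choose a compact set $K$, contained in some $K_l$, on which $\tau$ is locally constant and such that
\[
H(\{K,M\setminus K\})+m(M\setminus K)\log\#\tau\le\gamma .
\]

\smallskip
\emph{Claim. There is $i_0$ such that, for $n\ge i\ge i_0$, any two points of $K$ in the same atom of $\cP^+\vee f^i\cQ_n$ lie in the same atom of $\tau$.}

\smallskip
Otherwise there are $n_k\ge i_k\to\infty$ and points $x_k,y_k\in K$ that lie in the same atom of $\cP^+\vee f^{i_k}\cQ_{n_k}$ and in different atoms of $\tau$. Passing to a subsequence, $x_k\to x$ and $y_k\to y$ in $K$. By local constancy, $y\in\cP^+(x)$ and $\tau(x)\ne\tau(y)$.

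We have $d_{i_k}(x_k,y_k)\le e^{-2\epsilon n_k}$. Since $\cP$ is adapted, \eqref{e.two} applies on $[0,i_k]$ and gives
\[
d_j(x_k,y_k)\le\sup_KC_\epsilon\cdot\bigl(e^{-\chi j}+e^{-\epsilon n_k}\bigr)\qquad(0\le j\le i_k).
\]
In the limit, $d_j(x,y)\le\sup_KC_\epsilon\cdot e^{-\chi j}$ for every $j$. Hence $x\sim y$, and so $\tau(x)=\tau(y)$. This contradiction proves the claim.

By the claim and the choice of $K$, we have $H(\tau|\cP^+\vee f^i\cQ_n)\le\gamma$ for $n\ge i\ge i_0$. For these indices,
\begin{align*}
H(f^{-1}\cP|\cP^+\vee f^i\cQ_n)&\le H(f^{-1}\cP|\tau)+H(\tau|\cP^+\vee f^i\cQ_n)\\
&\le H(\xi_\cP|f\xi_\cP)+2\gamma .
\end{align*}
The first $i_0$ terms of the sum in \eqref{e.chain} are at most $H(\cP)$ each. Divide \eqref{e.chain} by $n$, let $n\to\infty$, and then let $\gamma\to0$.
\end{proof}

\subsection{Conclusion}
\begin{theorem}\label{t.two}
If a $C^1$ diffeomorphism $f$ and an ergodic measure $m$ have the two-rate property, then the conclusions of Theorem \ref{t.main} hold.
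\end{theorem}
\begin{proof}
An ergodic automorphism of finite entropy has a finite generator \cite{Kr}. Joining one with the partition from Lemma \ref{l.mane}, we get a finite entropy generator $\cP_0$ adapted to $\rho_{\chi/2}$. The partition $\xi_0=\xi_{\cP_0}$ is increasing and generating, and its atoms lie in unstable sets.

For $0<\epsilon<\chi$, choose a finite entropy partition $\cP\succ\cP_0$ adapted to $\rho_\epsilon$. Each atom of $\xi_\cP$ lies in one atom of $\xi_0$. Lemma \ref{l.comp} and Proposition \ref{p.ent} give
\[
H(\xi_0|f\xi_0)\ge H(\xi_\cP|f\xi_\cP)\ge h_m(f,\cP)-2\epsilon\dim M=h_m(f)-2\epsilon\dim M .
\]
Let $\epsilon\to0$ and use \eqref{e.easy}.
\end{proof}

Proposition \ref{p.two} and Theorem \ref{t.two} prove the Main Theorem.

\section{Sharpness of the condition}\label{s.sharp}
In this section we prove Theorem \ref{t.sharp}. We construct a compactly supported diffeomorphism of $\R^2$. It is then placed in a chart of the given surface, with a metric that is Euclidean on a large disc of the chart.

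A point will encode a two-sided tape read by a head, and moving the head will be a baker's map. A small perturbation can change a digit, provided that the change is determined by digits much closer to the head. We can therefore copy a bit to a more distant cell, and erase a bit when a closer copy exists. To erase a bit ahead of the head, we copy it behind the head and then walk backwards until that copy is the closer one.

\subsection{Parameters}
Put $\theta=1/100$ and $A=2\log100$. Fix $s_*>0$ with $\phi(s_*)>0$. Call $s\ge s_*$ a \emph{record} if $\phi(s)/s\le\phi(s')/s'$ for all $s'\in[s_*,s]$. Since $\omega$ is not H\"older, there are arbitrarily large records, and $\phi(s)/s\to0$ along them.

Let $n_0=1$ and $L_0=0$. For $j\ge1$, choose a record $s_j$, let $n_j$ be the largest multiple of $n_{j-1}$ not exceeding $s_j/A$, and put
\[
k_j=\lceil\phi(s_j)\rceil,\qquad\ell_j=jn_j,\qquad L_j=\ell_1+\dots+\ell_j,\qquad s_j'=\frac{s_j}{2Aj^2}.
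\]
Taking each $s_j$ large enough, we make $k_1$ as large as we wish and ensure that
\begin{gather}
n_j\ge10j^2n_{j-1},\qquad2n_{j-1}\le k_j\le2^{-j}n_j,\label{e.p1}\\
n_j/j^2\ge s_j'\ge s_*,\qquad\beta(s_j')\ge j^3.\label{e.p2}
\end{gather}
In particular, $k_j$ is strictly increasing, $\ell_j+3n_j\le n_{j+1}$ and $L_{j-1}=o(n_j)$. Since $\theta^{1/2}<e^{-1}$ and $e^{-s_j}\le\theta^{2n_j}$, we also have
\begin{equation}\label{e.p3}
\theta^{k_j/2}\le\omega(\theta^{2n_j}).
\end{equation}

\subsection{The diffeomorphism}
A \emph{configuration} $z$ consists of a state $q\in\{\sF,\sB,\sR\}$ and cells $z_i\in\{0,\dots,31\}$, $i\in\Z$. The head is at cell $0$. The five binary digits of the cells form five \emph{tracks}, named clock, pebble, parking, even and odd. Write $D_j$ for the even or the odd track, according to the parity of $j$. Choose distinct points $o(q,z_0)\in\Z^2$ and put
\[
\iota(z)=o(q,z_0)+\Bigl(\sum_{i\ge1}z_i\theta^i,\ \sum_{i\ge1}z_{-i}\theta^i\Bigr).
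\]

The \emph{window} of radius $i$ of $z$ is $w=(q,z_{-i},\dots,z_i)$. Truncating both sums after $i$ terms gives a point $c(w)\in\theta^i\Z^2$ that determines $w$. With $I=[-0.1,0.4]$ and $I^+=[-0.2,0.5]$, put
\[
S(w)=c(w)+\theta^i(I\times I),\qquad S^+(w)=c(w)+\theta^i(I^+\times I^+).
\]
Then $\iota(z)\in S(w)$. The squares $S^+(w)$ of a given radius are disjoint, and $S^+(w')\subset S(w)$ when $w'$ strictly extends $w$. So the \emph{frames} $S^+(w)\setminus S(w)$, over all windows of all radii, are pairwise disjoint and miss the image of $\iota$. Moreover,
\begin{equation}\label{e.sep}
|\iota(z)-\iota(z')|\ge\tfrac12\theta^i\quad\text{if $z$ and $z'$ have different windows of radius $i$.}
\end{equation}

\smallskip
\emph{Moves.} Consider the following partial rule. After each move the cells are renumbered so that the head is at $0$.
\begin{center}
\begin{tabular}{l|c|l|l|c}
step & state & cell $0$ & action & new state\\\hline
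advance & $\sF$ & clock $0$, no pebble & go right & $\sF$\\
start & $\sF$ & clock $1$, no pebble & put a pebble, go left & $\sB$\\
retreat & $\sB$ & no pebble & go left & $\sB$\\
turn & $\sB$ & pebble & go right & $\sR$\\
return & $\sR$ & no pebble & go right & $\sR$\\
end & $\sR$ & clock $1$, pebble & remove it, go right & $\sF$
\end{tabular}
\end{center}
A move to the right, with new state $q'$ and with $z_0$ rewritten as $z_0'$, is given under $\iota$ by the affine map
\[
o(q,z_0)+\bigl(\theta(z_1+I)\times I\bigr)\longrightarrow o(q',z_1)+\bigl(I\times\theta(z_0'+I)\bigr)
\]
with linear part $\operatorname{diag}(\theta^{-1},\theta)$. A move to the left is described in the same way, with the coordinates exchanged and $z_{-1}$ in place of $z_1$.

The source rectangles are disjoint. The target rectangles are disjoint too, because the new state determines the direction of the move, and together with $z_0'$ it determines the row of the table. Indeed, the clock digit distinguishes advance from end, and the pebble distinguishes start from retreat and turn from return. By the disc theorem \cite{Pa}, finitely many orientation preserving embeddings of disjoint discs in $\R^2$ with disjoint images extend to a compactly supported smooth diffeomorphism. Let $G$ be such an extension of our affine maps.

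\smallskip
\emph{Edits.} A window at a start or end step has \emph{level} $j$ if it contains cell $n_{j-1}$, and $j\ge1$ is the least index such that cell $n_{j-1}$ has clock digit $0$. A window at a turn step has level $j$ if it contains cell $k_j$, and the first pebble to the right of the head is in that cell. Windows of level $j$ order the following edits.
\begin{enumerate}
\item[(E1)] At a start step, the window of radius $n_{j-1}$ adds $1$ to the pebble digit of cell $-k_j$. At an end step, it subtracts $1$ from that digit.
\item[(E2)] At a start step, the window of radius $p\in[n_j,2n_j)$ reads the digits $a$ and $a'$ of cell $p$ on the tracks $D_j$ and $D_{j-1}$. It adds $a$ to the $D_{j-1}$ digit of cell $p+\ell_j$, adds $a$ to the parking digit of cell $-p-k_j$, and subtracts $a'$ from the parking digit of cell $-p-k_j-\ell_j$.
\item[(E3)] At a turn step, the window of radius $p\in[n_j,2n_j)$ subtracts the parking digit of cell $-p$ from the $D_j$ digit of cell $p+k_j$.
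\end{enumerate}
In the formula for $\iota$, the edits ordered by a window $w$ amount to a translation by a vector $\tau_w$. If $w$ has radius $i$ and level $j$ and orders an edit, then $i\le2n_j$, and it only affects cells at distance at least $i+k_j/2$ from the head. Thus $|\tau_w|\le48\,\theta^{i+k_j/2}$.

Fix a smooth function $\Phi$ that equals $1$ near $I\times I$ and is supported in the interior of $I^+\times I^+$. Define
\[
\psi_w(v)=\Phi\bigl(\theta^{-i}(v-c(w))\bigr)\tau_w,\qquad\psi=\sum_w\psi_w,\qquad f=G\circ(\mathrm{id}+\psi).
\]

\begin{lemma}\label{l.reg}
If $k_1$ is large, $f$ is a compactly supported $C^{1,\omega}$ diffeomorphism, and $D\psi=0$ on the image of $\iota$.
\end{lemma}
\begin{proof}
The derivative $D\psi_w$ is supported in the frame of $w$. For an absolute constant $C$, it has norm at most $C\theta^{k_j/2}$ and Lipschitz constant at most $C\theta^{k_j/2-i}$. The frames are disjoint, and finitely many windows of each level order edits. So the series converges in $C^1$, and $\|D\psi\|\le C\theta^{k_1/2}<1/2$. Hence $\mathrm{id}+\psi$ is a diffeomorphism, and $D\psi$ vanishes off the frames.

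By \eqref{e.p3}, $\theta^{k_j/2}\le\omega(\theta^i)$. Concavity of $\omega$ then gives
\[
\|D\psi_w(v)-D\psi_w(v')\|\le2C\omega(\theta^i)\min\{1,\theta^{-i}|v-v'|\}\le2C\omega(|v-v'|).
\]
At most two terms are nonzero at $v$ or $v'$, so $\psi$ is $C^{1,\omega}$. Since $G$ is smooth, $f$ is $C^{1,\omega}$.
\end{proof}

We have $\psi(\iota(z))=\sum\tau_w$, the sum being over the windows of $z$. So $f$ performs all the edits ordered by $z$ and then makes one move, as long as the edits keep all digits in $\{0,1\}$.

\subsection{The invariant measure}
Let $\Omega=\varprojlim\Z/n_j\Z$ be the odometer. Given $t\in\Omega$, call $p\in\Z$ an \emph{event of level} $j\ge1$ if $t+p\equiv n_{j-1}\pmod{n_j}$. In that case $t+p\equiv0\pmod{n_i}$ for $i<j$, so an event has only one level.

If $p$ is an event of level $j$, then $p+n_{i-1}$ is an event of level $i$ for $1\le i<j$. On the other hand, $p+n_{j-1}$ is not an event, because $t+p+n_{j-1}\equiv2n_{j-1}\pmod{n_j}$ and $n_j\ge3n_{j-1}$. So the level of an event can be read exactly as in the definition of the level of a window. Let $e_j=e_j(t)\in[0,n_j)$ be the first nonnegative event of level $j$.

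For $t\in\Omega$ and $x\in\{0,1\}^\Z$, define a configuration $Z(t,x)$ with state $\sF$ as follows.
\begin{enumerate}
\item[1.] The clock digit of cell $p$ is $1$ exactly when $p$ is an event.
\item[2.] For $j\ge0$, \emph{copy $j$} occupies the cells $p$ with
\[
e_j+n_j\le p<e_{j+1}+n_{j+1}+\ell_{j+1},
\]
with no lower bound when $j=0$. The $D_j$ digit of such a cell is $x_{p+L_j}$.
\item[3.] For each event $b\in[-\ell_j,0)$ of level $j$ and each $p\in[n_j,2n_j)$, the parking digit of cell $b-p-k_j$ is $x_{b+p+L_j}$. These digits form the \emph{parked block} of $b$.
\item[4.] All other digits are $0$.
\end{enumerate}
These prescriptions do not conflict. Copy $j$ ends before cell $n_{j+2}$, and copy $j+2$ does not begin before that cell. The parked blocks of level $j$ are disjoint, and lie at distance between $n_j$ and $\ell_j+3n_j$ from the head.

The map $Z$ is Borel and injective. Indeed, the clock track determines the levels of the events, and hence $t$. Copy $j$ displays the bits $x_a$ with $e_j+n_j+L_j\le a<e_{j+1}+n_{j+1}+L_{j+1}$, again with no lower bound for $j=0$, and these intervals cover $\Z$.

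Let $\sigma$ be the left shift. Put $R(t)=2k_j+1$ if $0$ is an event of level $j$, and $R(t)=1$ if $0$ is not an event.

\begin{lemma}\label{l.return}
The orbit of $\iota Z(t,x)$ stays in the image of $\iota$. It first returns to state $\sF$ at time $R(t)$, at the point $\iota Z(t+1,\sigma x)$.
\end{lemma}
\begin{proof}
If $0$ is not an event, no edit is ordered and the head advances. Each $e_j$ decreases by one, and the result is $Z(t+1,\sigma x)$.

Suppose that $0$ is an event of level $j$, so that $e_j=0$. In what follows we keep the initial numbering of the cells. The first step is a start step of level $j$. The cells $p\in[n_j,2n_j)$ belong to both copy $j$ and copy $j-1$, so in (E2) we have $a=x_{p+L_j}$ and $a'=x_{p+L_{j-1}}$. The three edits in (E2) act as follows.
\begin{enumerate}
\item[--] The first writes $x_{(p+\ell_j)+L_{j-1}}$ in an empty digit of cell $p+\ell_j$. This extends copy $j-1$ by $n_j$ cells.
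\item[--] The second writes the parked block of the event $0$ in empty digits.
\item[--] The third erases the parked block of the event $-\ell_j$, whose digits are $x_{-\ell_j+p+L_j}=a'$.
\end{enumerate}
After this step the only pebbles are at $0$ and $-k_j$.

The head reaches $-k_j$ at time $k_j$ and makes a turn step of level $j$. There (E3) subtracts the parking digit of cell $-p-k_j$ from the $D_j$ digit of cell $p$. Both equal $x_{p+L_j}$, so the first $n_j$ cells of copy $j$ are erased.

The head is back at $0$ at time $2k_j$. The end step removes both pebbles and moves it to cell $1$. The next event of level $j$ is now $n_j$, and the tape is that of $Z(t+1,\sigma x)$.
\end{proof}

We call these $2k_j+1$ steps an \emph{excursion of level} $j$. Let $X_0$ be the image of $\iota\circ Z$, and let $X=\bigcup_{n\in\Z}f^nX_0$. By Lemma \ref{l.return}, $X$ is a tower with roof $R$ over the map $(t,x)\mapsto(t+1,\sigma x)$, and its base $X_0$ consists of its points with state $\sF$.

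Give the base the product of Haar measure and the $(\frac12,\frac12)$ Bernoulli measure. This product is ergodic and has entropy $\log2$. By \eqref{e.p1}, the mean of the roof is
\[
\bar R=1+2\sum_jk_j/n_j\le3.
\]
Let $m$ be the corresponding ergodic probability on $X$.

\subsection{Proof of Theorem \ref{t.sharp}}
\emph{a)} Abramov's formula gives $h_m(f)=(\log2)/\bar R$. On $X$, Lemma \ref{l.reg} gives $Df^n=\operatorname{diag}(\theta^{-u},\theta^u)$, where $u$ is the displacement of the head in $n$ steps. The displacement between consecutive returns to $X_0$ is $1$. So the exponents are $\pm(\log100)/\bar R$, the bundle $E^u$ is horizontal, and $E^s$ is vertical. This proves a), and shows that $\Delta=2\log2/\log100$.

\smallskip
\emph{b)} Let $v,v'\in X$ with $v'\in W^u(v)$. By \eqref{e.sep}, for each radius the windows of $f^{-n}v$ and $f^{-n}v'$ agree for all large $n$. In particular their states eventually agree. Replacing the pair by a backward iterate, we may assume that $v=\iota Z(t,x)$ and $v'=\iota Z(t',x')$, and that the two backward orbits visit $X_0$ at the same times $-N_i$. Here $N_i\ge i$ and
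\[
f^{-N_i}v=\iota Z(t-i,\sigma^{-i}x),\qquad f^{-N_i}v'=\iota Z(t'-i,\sigma^{-i}x').
\]

Fix $j$, and take a large $i$ such that $-i$ is an event of level $j$ for $t$. The windows of radius $n_{j-1}$ at time $-N_i$ agree, so $-i$ is an event of level $j$ for $t'$. Thus $t\equiv t'\pmod{n_j}$ for every $j$, and $t=t'$.

Suppose that $x_a\ne x'_a$ for some $a$. For large $j$ put $i=L_j+2n_j-a$, so that $i\ge jn_j$. Cell $2n_j$ always belongs to copy $j$, and at time $-N_i$ it displays $x_a$ and $x'_a$ respectively. By \eqref{e.sep},
\[
|f^{-N_i}v-f^{-N_i}v'|\ge\tfrac12\theta^{2n_j}\ge\tfrac12\theta^{2N_i/j}.
\]
As $j\to\infty$, this contradicts $v'\in W^u(v)$. Hence $v=v'$. Every partition in Definition \ref{d.hu} is therefore the partition into points mod $0$, and $h^u_m(f)=0$.

\smallskip
\emph{c)} On $X$, the domination time is the first time at which the displacement of the head is positive. So $T=1$ at an advance step, and $T\le2k_j+1\le5\phi(s_j)$ during an excursion of level $j$.

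Since $\beta\phi$ is eventually increasing, it suffices to consider a point $v=\iota Z(t,x)$ of the base. The variable $e_j$ is uniformly distributed on $\{0,\dots,n_j-1\}$. By Borel--Cantelli, for a.e.\ $t$ we have $e_j\ge n_j/j^2$ for all large $j$. If $f^nv$, $n\ge0$, lies in an excursion of such a level $j$, then $n\ge e_j\ge s_j'$. By \eqref{e.p2}, and because $s_j$ is a record,
\[
\beta(n)\phi(n)\ge j^3\phi(s_j')\ge j^3\,\frac{\phi(s_j)}{2Aj^2}.
\]
So $T(f^nv)\le(10A/j)\beta(n)\phi(n)$. On any finite set of levels $T$ is bounded, while $\beta(n)\phi(n)\to\infty$. This proves c).

\smallskip
\emph{d)} The lower and upper pointwise dimensions are invariant, hence constant a.e.

The window of radius $n_j-1$ of $Z(t,x)$ meets no copy and no parked block of level $j$ or higher. It is determined by $t\bmod n_j$, by at most two further clock digits (at the cells $p$ with $t+p\equiv0\bmod n_j$), and by the bits $x_a$ with $-n_j<a<n_j+L_{j-1}$. So $X_0$ is covered by at most $4n_j2^{2n_j+L_{j-1}}$ squares of side less than $\theta^{n_j-1}$. Since $L_{j-1}=o(n_j)$, we get $\dim_HX_0\le\Delta$. As $m(X_0)>0$, the mass distribution principle shows that the lower pointwise dimension is at most $\Delta$.

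Now take $j$ large and $i=\lfloor\ell_j/2\rfloor$. By \eqref{e.sep}, a point of $X$ within distance $\theta^i/3$ of $\iota Z(t,x)$ has the form $\iota Z(t',x')$ and has the same window of radius $i$. This window shows an event of level $j$ together with its level, so $t'\equiv t\pmod{n_j}$. Looking at copy $0$, copy $j-1$, the parked blocks of level $j$ and copy $j$, we find that $x'_a=x_a$ for $a$ in the four disjoint intervals
\[
[-i,0),\qquad L_{j-1}+[2n_j,i],\qquad L_j+[-i+5n_j,0),\qquad L_j+[2n_j,i].
\]
The ball of radius $\theta^i/3$ therefore has measure at most $2^{-4i+9n_j}$. Since $n_j/i\to0$, the upper pointwise dimension is at least $4\log2/\log100=2\Delta$. \qed

\section{Applications}\label{s.app}

\subsection{Extensions with nonpositive fiber exponents}
The two-rate property passes to extensions. This gives the entropy formula for a class of $C^1$ systems with no condition on the modulus or on the domination time of the extension. For instance, the base may be any $C^1$ Anosov diffeomorphism, and the fibers may be expanded more strongly than the base at some points.

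\begin{theorem}
Let $\pi:M\to B$ be a $C^1$ submersion between closed manifolds, and let $f$ and $g$ be $C^1$ diffeomorphisms of $M$ and $B$ with $\pi\circ f=g\circ\pi$. Let $m$ be an ergodic measure of $f$. Suppose that $(g,\pi_*m)$ satisfies the hypotheses of Theorem \ref{t.main}, and that all Lyapunov exponents of $m$ along $V=\ker D\pi$ are nonpositive. Then $h^u_m(f)=h_m(f)$.
\end{theorem}
\begin{proof}
By Proposition \ref{p.two}, the base has the two-rate property with some exponent $\chi$. Given $\epsilon>0$, choose $\delta>0$ such that $\delta'=\delta(1+\log L)<\frac12\min(\chi,\epsilon)$. Fix $N$ so large that
\[
\cG=\{x:\ \|Df^N|_{V(x)}\|+1\le e^{\delta N}\}
\]
has measure greater than $1-\delta$.

Split $v=\exp_x^{-1}y$ into its components in $V(x)$ and $V(x)^\perp$. Since $\pi$ is a submersion, the second component has norm at most $Cd(\pi x,\pi y)+o(|v|)$, uniformly in $x$. Linearizing $f^N$, we find constants $r_N>0$ and $C_N$ such that
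\begin{equation}\label{e.fiber}
d(f^Nx,f^Ny)\le e^{\delta N}d(x,y)+C_Nd(\pi x,\pi y)
\end{equation}
whenever $x\in\cG$ and $d(x,y)\le r_N$.

Let $\bar\rho$ and $\bar C$ be given by the two-rate property of the base for $\delta'$, and let $K\ge1$ be a Lipschitz constant of $\pi$. The radius $\rho_\epsilon=\min(r_N,\bar\rho\circ\pi/K)$ is admissible. Take $x,y,n$ as in Definition \ref{d.two}, and put $\bar d_l=d(\pi f^{-l}x,\pi f^{-l}y)$. Then
\[
\bar d_l\le\bar C(\pi x)\bigl(e^{-\chi l}+Ke^{\delta'n}d_n\bigr)\qquad(0\le l\le n).
\]

Use \eqref{e.fiber} on good blocks and the Lipschitz bound $L$ elsewhere. By \eqref{e.bad}, the product of the factors $e^{\delta N}$ and $L$ over any blocks in $[0,l]$ is at most $L^{b(x)}e^{\delta'l}$. Iterating from $n$ down to $j$, we obtain
\[
d_j\le C'(x)\Bigl(e^{\delta'n}d_n+\sum_{l=j}^ne^{\delta'l}\bar d_l\Bigr)\le C''(x)\bigl(e^{-\chi j/2}+e^{\epsilon n}d_n\bigr)
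\]
for measurable functions $C'$ and $C''$. So $(f,m)$ has the two-rate property with exponent $\chi/2$, and Theorem \ref{t.two} applies.
\end{proof}

\subsection{Continuous splittings with large deviations}
By Theorem \ref{t.sharp}, a continuous splitting is not enough for the formula. A statistical assumption repairs this for moduli far weaker than H\"older. We say that $m$ has \emph{exponential large deviations} if, for every continuous $\varphi$ on $\supp m$ and every $\delta>0$, the measure of the set $\{\frac1n\sum_{i<n}\varphi\circ f^i>\int\varphi\,dm+\delta\}$ decays exponentially in $n$.

\begin{corollary}
Suppose that $E^u\oplus E^{cs}$ extends continuously to $\supp m$ and that $m$ has exponential large deviations. If $f$ is $C^{1,\omega}$, where $\omega(r)=O(|\log r|^{-a})$ as $r\to0$ for every $a>0$, then $h^u_m(f)=h_m(f)$.
\end{corollary}
\begin{proof}
We may assume that both bundles are nonzero. The functions
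\[
\varphi_n(x)=\log\bigl(\|Df^n|_{E^{cs}(x)}\|\,\|Df^{-n}|_{E^u(f^nx)}\|\bigr)
\]
are continuous on $\supp m$ and subadditive, and $\int\varphi_N\,dm<0$ for some $N$. Averaging over the $N$ ways to cut an orbit into blocks of length $N$ gives
\[
\varphi_n\le\frac1N\sum_{i<n}\varphi_N\circ f^i+C .
\]
If $T(x)>n$, then $\varphi_n(x)>-\log2$. Hence $m(T>n)$ decays exponentially, and $T(f^nx)=O(\log n)$ a.e.\ by Borel--Cantelli. Since $\phi(n)/\log n\to\infty$, condition \eqref{e.hyp} holds.
\end{proof}

\end{document}
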